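# On the Classification of Bicovariant Calculi on Inhomogeneous Quantum Groups

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the finite dimensional bicovariant first order differential calculi on the multiparametric quantum groups $IGL_{\mathbf q,r}(N)$, $ISO_{\mathbf q,r}(N)$ and $ISp_{\mathbf q,r}(N)$, and on every quantum parabolic subgroup of a reductive group, when the main deformation parameter is not a root of unity. At roots of unity, a few small orders excepted, we classify the irreducible calculi.

As an application we show that whenever $r^2\neq1$, a bicovariant calculus on $ISO_{\mathbf q,r}(N)$ that contains the rotations has dimension larger than the classical one. Such calculi do exist. Away from roots of unity they are exactly the calculi whose closed functions are constant, and we find their least dimension. For the quantum Poincaré group it is $16$.

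## Introduction

On a quantum group a differential calculus has to be chosen. Woronowicz [3] showed that the bicovariant choices correspond to ad-invariant right ideals of the function algebra.

In Aschieri's thesis [1], which builds on his work with Castellani [2], the inhomogeneous quantum groups are quotients of homogeneous ones of higher rank, and their calculi are obtained by projecting the standard calculus. In the orthogonal case with $r=1$ this gives a calculus of classical dimension [1, Theorem 4.7.1]. For $r\neq1$ only an $(N+2)$-dimensional calculus survives the projection, and in it the rotation matrix has zero differential [1, Section 5.1]. This leaves open whether another construction could do better, and what all the calculi are.

The three inhomogeneous groups are, up to a twist, quantum parabolic subgroups $P_q\subset G_q$. We work with an arbitrary parabolic subgroup of a connected reductive group. To a dominant weight $\lambda$ and an element $\zeta$ of the centre of $G$ we attach a calculus $\Gamma_{\lambda,\zeta}$ with
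$$\dim\Gamma_{\lambda,\zeta}=\dim V_\lambda\cdot\dim V^J_\lambda ,$$
where $V_\lambda$ and $V_\lambda^J$ are the simple modules of highest weight $\lambda$ for $G_q$ and for the Levi factor of $P_q$. Our results are the following.

1. If $q$ is not a root of unity, we determine all finite dimensional bicovariant calculi (Theorem 5.1). For semisimple $G$ they are the direct sums of distinct $\Gamma_{\lambda,\zeta}$.
2. At roots of unity we determine all irreducible ones (Theorem 4.3). The weight $\lambda$ must then be restricted, and one new calculus appears for each simple root outside the Levi factor.
3. For every $r$ with $r^2\ne1$, roots of unity included, no calculus on $ISO_{\mathbf q,r}(N)$ that contains the rotations has the classical dimension. The same holds on $ISp_{\mathbf q,r}(N)$ for $r^4\neq1$ (Theorem 6.2). Away from roots of unity we give the exact minimum (Theorem 6.3).

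For semisimple quantum groups at generic $q$, the classification is due to Baumann and Schmitt [6] and, for $SL_q$ and $Sp_q$, to Heckenberger and Schmüdgen [7], after work of Schmüdgen and Schüler [4] and of Majid [5]. See also [8], and [10] for the dual notion. These Hopf algebras are cosemisimple and have a universal $r$-form. For $P\neq G$ cosemisimplicity fails and the $r$-form does not descend. The rank one Borel subgroup was treated by Oeckl [9].

As in [5, 6], we turn right ideals into ideals of an enveloping algebra by means of $R_{21}R_{12}$. The image of this map is the locally finite part of Joseph and Letzter [11]. Its version at roots of unity is studied in [13], and the adjoint action on quantized parabolic subalgebras in [12]. Section 2 and Lemma 4.1 are therefore essentially known, and we prove them in the form we need. The new step is to show that a calculus on $P_q$ gives a bimodule over the enveloping algebras of $G$ and of the Levi factor, and to analyse this bimodule through its top level.

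We do not classify the reducible calculi at roots of unity. The values $r^2=1$, and $r^2=-1$ in the symplectic case, are outside our hypotheses. Note 1.2 specifies the form of the quantum groups that we use.

Sections 1 and 2 fix the setting, and Section 3 constructs the bimodule. Sections 4 and 5 contain the classification. Section 6 applies it to the inhomogeneous groups and ends with a table.

## 1. The quantum groups $P_q$

Let $G$ be a connected reductive complex group. We write $X$ for the character lattice of a maximal torus, $\alpha_i$ $(i\in I)$ for the simple roots and $Q$ for the root lattice. The dominant weights $\lambda=\sum\lambda_i\omega_i$ of the root system form the set $\Lambda^+$; they need not lie in $X$. The centre of $G$ is $Z=\mathrm{Hom}(X/Q,\mathbb C^*)$. Its coordinate ring is $C=\mathbb C[X/Q]$, with maximal ideals $\mathfrak m_\zeta$.

Choose an invariant rational scalar product with $(\alpha_i,\alpha_i)=2d_i$, where $d_i=1$ for short roots, and put $a_{ik}=(\alpha_i,\alpha_k)/d_i$. Fix $q\in\mathbb C^*$ and a logarithm of it. Put $q_i=q^{d_i}$ and let $\ell_i\le\infty$ be the order of $q_i^2$.

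**Definition.** The number $q$ is *admissible* if $\ell_i>\max(1,-a_{ik})$ for all $i,k$, and $\ell_i>2$ for every isolated node $i$ of the Dynkin diagram. A weight $\lambda\in\Lambda^+$ is *restricted* if $\lambda_i<\ell_i$ for all $i$.

We assume throughout that $q$ is admissible. For a simple classical group of rank at least two this just says that $q_i^2\neq1$ for all $i$. Admissibility gives
$$q^{2(\alpha_i,\alpha_k)}\neq1\quad\text{if $k$ is a neighbour of $i$, or if $k=i$ and $\ell_i>2$.}\tag{1.1}$$

Let $U_{\mathsf v}$ be the Drinfeld–Jimbo algebra at an indeterminate $\mathsf v$, with the conventions of [15]:
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
The element $K_\mu$ $(\mu\in X)$ acts on weight $\nu$ by $\mathsf v^{(\mu,\nu)}$, and $K_i=K_{\alpha_i}$. The antipode is $\kappa$, and $\mathrm{ad}(x)u=x_1u\,\kappa(x_2)$. Let $\mathcal A$ be the local ring at $\mathsf v=q$ of the polynomials in a suitable root of $\mathsf v$.

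A *$G_q$-module* is a finite dimensional weight module over Lusztig's divided power algebra at $\mathsf v=q$. The matrix coefficients $c_{\xi,w}$ of the $G_q$-modules with weights in $X$ form the Hopf algebra $O$ of functions on $G_q$. It is the specialization of a free $\mathcal A$-form $O_{\mathcal A}$ [17].

Fix $J\subset I$, with root lattice $Q_J$ and Weyl group $W_J\subset W$. Let $\dot U_P$ be generated by the weight projectors $1_\mu$, all the $E_i^{(n)}$, and the $F_j^{(n)}$ with $j\in J$. The function algebra of $P_q$ is
$$A=O/H,\qquad H=\{a\in O:\ a(\dot U_P)=0\}.$$
We call a subspace *$P$-stable* if it is stable under $\dot U_P$.

The adjoint action $(x\triangleright a)(y)=a(\kappa(x_1)yx_2)$ grades the algebra $O$ by $Q$. By [3], the bicovariant calculi $\Gamma$ on $A$ correspond bijectively to the $P$-stable right ideals $\mathcal R$ of $O$ with
$$H\subset\mathcal R\subset\ker\varepsilon .$$
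The left invariant forms are ${}_{\rm inv}\Gamma=\ker\varepsilon/\mathcal R$. The *dimension* and the *weights* of $\Gamma$ are those of ${}_{\rm inv}\Gamma$.

From now on "calculus" means finite dimensional bicovariant first order calculus. Its weights, with multiplicities, are $W_J$-invariant. A calculus $\Gamma'$ is a *quotient* of $\Gamma$ if $\mathcal R\subset\mathcal R'$. A nonzero calculus is *irreducible* if it has no nonzero quotient but itself.

**Note 1.1.** The multiparametric groups are twists of $A$ by a 2-cocycle of the torus. A cocycle twist induces a bijection on bicovariant calculi which changes neither the bicomodule $\Gamma$ nor the map $d$ [19]. Dimensions, weights, quotients and $\ker d$ are thus preserved, and all our results hold for every value of the parameters $\mathbf q=(q_{ab})$.

**Note 1.2.** For $ISO_{\mathbf q,r}(N)$ with $N\geq3$, and for $ISp_{\mathbf q,r}(N)$ with $N\geq 2$, take $G=SO(N+2)$ or $Sp(N+2)$. Number the nodes so that $\omega_1$ is the highest weight of the vector representation, and take $J=I\setminus\{1\}$. For $IGL_{\mathbf q,r}(N)$ take $G=GL(N+1)$ and remove an end node. In all cases $r=q$, except that $r=q^2$ for $SO(N+2)$ with $N$ odd. The Appendix shows that $H$ has the generators used in [1].

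We impose the determinant condition, so that $G$ is connected. The algebra $O$ is given by the $RTT$ presentation for generic $r$ [20], and in the symplectic case for all $r$ [21]. At special values of $r$ we always mean the specialization $O$, and we do not compare it further with that presentation.

## 2. The enveloping algebra and the map $\Phi$

Put $\tilde F_i=F_iK_i$. Let $\mathcal U_{\mathcal A}\subset U_{\mathsf v}$ be the $\mathcal A$-algebra generated by the $E_i$, $\tilde F_i$ and $K_{2\mu}$ $(\mu\in X)$, and let $\mathcal U$ be its specialization at $q$. This is the even part of the De Concini–Kac form [18]. It acts on every $G_q$-module and has the basis
$$\tilde F^{\mathbf m}K_{2\mu}E^{\mathbf n},\qquad \tilde F^{\mathbf m}=F^{\mathbf m}K_{|\mathbf m|}.$$
Here $E^{\mathbf n}$ and $F^{\mathbf n}$ are the ordered monomials in the root vectors, of weights $\pm|\mathbf n|$. We write $E^{(\mathbf n)},F^{(\mathbf n)}$ for their divided power versions. In $\mathcal U$ we have
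$$E_i\tilde F_k-q^{-(\alpha_i,\alpha_k)}\tilde F_kE_i=\delta_{ik}\frac{K_i^2-1}{q_i-q_i^{-1}},\tag{2.1}$$
and, for $u$ of weight $\gamma$,
$$K_{2\mu}uK_{2\mu}^{-1}=q^{2(\mu,\gamma)}u,\quad \mathrm{ad}(E_i)u=E_iu-q^{(\alpha_i,\gamma)}uE_i,\quad \mathrm{ad}(F_i)u=q^{-(\alpha_i,\gamma)}\tilde F_iu-u\tilde F_i .\tag{2.2}$$

We use the following subspaces of $\mathcal U$:

- $\mathcal U^-$ is the subalgebra generated by the $\tilde F_i$.
- $\mathcal U_J$ is the subalgebra generated by all the $K_{2\mu}$ and by $E_j,\tilde F_j$ for $j\in J$.
- $\mathcal N_i$ is the left ideal spanned by the basis elements with $|\mathbf n|\geq\alpha_i$, and $\mathcal N=\sum_{i\notin J}\mathcal N_i$.

The universal $R$-matrix has the form [15, Chapter 8]
$$R=D\sum_{\mathbf m}c_{\mathbf m}F^{\mathbf m}\otimes E^{(\mathbf m)}=D\sum_{\mathbf m}c_{\mathbf m}F^{(\mathbf m)}\otimes E^{\mathbf m},$$
where $D$ acts on weights $\mu,\nu$ by $\mathsf v^{(\mu,\nu)}$, the $c_{\mathbf m}$ are units of $\mathcal A$, and $c_0=1$. Define $\Phi(a)=(a\otimes\mathrm{id})(R_{21}R_{12})$. Explicitly,
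$$\Phi(a)=\sum_{\mathbf m,\mu,\mathbf n}c_{\mathbf m,\mu,\mathbf n}\;a\big(E^{(\mathbf m)}1_\mu F^{(\mathbf n)}\big)\;\tilde F^{\mathbf m}K_{2\mu}E^{\mathbf n}.\tag{2.3}$$
The sum is finite, the constants are units, and $c_{0,\mu,0}=1$. So $\Phi$ maps $O_{\mathcal A}$ to $\mathcal U_{\mathcal A}$ and specializes to $\Phi:O\to\mathcal U$, with $\varepsilon\circ\Phi=\varepsilon$. Put $\mathcal F=\Phi(O)$.

**Lemma 2.1.** The map $\Phi$ is injective, $H=\Phi^{-1}(\mathcal N)$, and $\Phi(x\triangleright a)=\mathrm{ad}(x)\Phi(a)$. The image $\mathcal F$ is a subalgebra. A $P$-stable subspace $\mathcal R\subset O$ is a right ideal if and only if $\Phi(\mathcal R)$ is a left ideal of $\mathcal F$.

*Proof.* The elements $E^{(\mathbf m)}1_\mu F^{(\mathbf n)}$ span the divided power algebra with projectors, and those with $|\mathbf n|\in Q_J$ span $\dot U_P$. So the first two claims follow from (2.3). The third holds because $R_{21}R_{12}$ commutes with every $\Delta(x)$.

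For the rest we compute over $\mathcal A$ and specialize. Put $L^+(b)=(b\otimes\mathrm{id})(R)$ and $L^-(b)=(\mathrm{id}\otimes b)(R)$. From $(\Delta\otimes\mathrm{id})R=R_{13}R_{23}$ and $(\mathrm{id}\otimes\Delta)R=R_{13}R_{12}$ we get
$$\Phi(ab)=L^-(b_1)\,\Phi(a)\,L^+(b_2),\qquad\Delta L^+(b)=L^+(b_2)\otimes L^+(b_1).\tag{2.4}$$
Now use $yu=(\mathrm{ad}(y_1)u)\,y_2$ and $uy=y_2\,\mathrm{ad}(\kappa^{-1}y_1)u$. This gives
$$\Phi(b)\Phi(a)=\Phi\big((L^+(b_2)\triangleright a)\,b_1\big),\qquad \Phi(ab)=\Phi(b_1)\,\Phi\big(\kappa^{-1}L^+(b_2)\triangleright a\big).$$
The elements $L^+(b)$ involve only the $E_i$ and $K_\mu$, so they and their images under $\kappa^{-1}$ preserve $P$-stable subspaces. The remaining claims follow. $\Box$

For antidominant $\nu\in X$, take the Weyl module with lowest weight $\nu$. Let $w_\nu$ be a lowest weight vector and $\xi$ the dual weight functional, and put $c_\nu=c_{\xi,w_\nu}$. By (2.4),
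$$\Phi(ac_\nu)=K_\nu\Phi(a)K_\nu,\qquad\Phi(c_\nu)=K_{2\nu}.\tag{2.5}$$

**Lemma 2.2.** (i) For each $u\in\mathcal U$ there is an antidominant $\nu$ with $K_{2\nu}u\in\mathcal F$. The same holds over $\mathcal A$.

(ii) Each $c_\nu$ acts bijectively on every finite dimensional $Q$-graded right $O$-module.

*Proof.* (i) Since $\mathcal F$ is a graded subalgebra, it is enough to treat the generators. The case of $K_{2\mu}$ is clear. The antidominant weights generate $X$, so by (1.1) one of them satisfies $q^{2(\nu,\alpha_i)}\neq1$. Then $\mathrm{ad}(E_i)K_{2\nu}$ and $\mathrm{ad}(F_i)K_{2\nu}$ are unit multiples of $K_{2\nu}E_i$ and $K_{2\nu}\tilde F_i$.

(ii) We use the normal element argument of [14]. We may assume that the module $Y$ is graded simple. For weight vectors $\eta,y,w$, the relation $R\Delta=\Delta^{\rm op}R$ gives
$$c_{\eta,y}\,c_{\xi,w}=q^{s}\,c_{\xi,w}\,c_{\eta,y}+\sum c_{\xi,w'}\,c_{\eta,y'},$$
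where $s\in\mathbb Q$ and each $w'$ has higher weight than $w$.

Suppose that all these $c_{\xi,w'}$ kill $Y$. Then $Yc_{\xi,w}$ is a graded submodule. If $w$ does not have weight $\nu$, then $c_{\xi,w}$ has nonzero degree and acts nilpotently, so this submodule is zero. By descending induction, $c_{\xi,w}$ kills $Y$ for all such $w$. The antipode axiom for $c_\nu$ now reduces to $c_\nu\kappa(c_\nu)=1$ on $Y$. $\Box$

## 3. The bimodule of a calculus

The *level* of $\sum n_i\alpha_i$ is $\sum_{i\notin J}n_i$. The elements of $\mathcal U$ of positive level lie in $\mathcal N$, and those of level zero lie in $\mathcal U_J+\mathcal N$.

**Proposition 3.1.** Let $\mathcal R\supset H$ be a $P$-stable right ideal of finite codimension in $O$. Put $\mathcal L=\mathcal U\,\Phi(\mathcal R)$ and $M=\mathcal U/\mathcal L$.

(i) The map $\Phi$ induces a graded isomorphism $O/\mathcal R\cong M$.

(ii) We have $\mathcal N\subset\mathcal L$ and $\mathcal L\,\mathcal U_J\subset\mathcal L$. Hence $M$ is a $(\mathcal U,\mathcal U_J)$-bimodule. Its level zero part is the algebra $M_0=\mathcal U_J/(\mathcal L\cap\mathcal U_J)$, and $M=\mathcal U^-M_0$.

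(iii) Let $u,u'\in\mathcal U_{\mathcal A}$ be homogeneous, with $E_i^{(n)}u\equiv u'$ modulo $U_{\mathsf v}E_i$. If $u$ specializes into $\mathcal L$, then $u'$ specializes into $\mathcal L+\mathcal N_i$.

*Proof.* (i) By Lemma 2.1, $\mathcal F/\Phi(\mathcal R)\cong O/\mathcal R$ is a left $\mathcal F$-module. By (2.5) and Lemma 2.2(ii), the $K_{2\nu}$ act bijectively on it. By Lemma 2.2(i), $\mathcal U$ is the localization of $\mathcal F$ at these normal elements. So the module equals its localization $M$.

(ii) If $u\in\mathcal N$, then some $K_{2\nu}u$ lies in $\mathcal F\cap\mathcal N=\Phi(H)$, so $u\in\mathcal L$. If $u\in\Phi(\mathcal R)$ is homogeneous and $j\in J$, then (2.2) and $P$-stability show that $uK_{2\mu}$, $uE_j$ and $u\tilde F_j$ lie in $\mathcal L$. The rest follows from the basis of $\mathcal U$.

(iii) Choose $\nu$ with $uK_{2\nu}=\Phi(a)$ and $a\in O_{\mathcal A}$. By (i) and (ii), $a$ specializes into $\mathcal R$, and hence so does $E_i^{(n)}\triangleright a$. Modulo $U_{\mathsf v}E_i$,
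$$\Phi(E_i^{(n)}\triangleright a)=\mathrm{ad}(E_i^{(n)})(uK_{2\nu})\equiv E_i^{(n)}uK_{2\nu}\equiv u'K_{2\nu}.$$
The difference of the two ends lies in $\mathcal U_{\mathcal A}\cap U_{\mathsf v}E_i$, so it involves only basis elements with $|\mathbf n|\geq\alpha_i$. Now specialize and multiply on the right by $K_{2\nu}^{-1}$. $\Box$

We keep the notation $\mathcal L$, $M$, $M_0$ for the rest of the paper. For a calculus, $\dim M=\dim\Gamma+1$.

## 4. The irreducible calculi

Let $V_\lambda$ be the simple $G_q$-module with highest weight vector $v_\lambda$. Let $V_\lambda^J$ be its top level, the sum of the weight spaces with weights in $\lambda+Q_J$. This subspace is $P$-stable and is killed by $\mathcal N$. The next lemma is a form of Lusztig's restriction theorem [22].

**Lemma 4.1.** If $\lambda$ is restricted, then $V_\lambda$ is simple over $\mathcal U$ and $V^J_\lambda$ is simple over $\mathcal U_J$. The vectors killed by all the $E_i$ are the multiples of $v_\lambda$.

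*Proof.* We first show that $V_\lambda=\mathcal U^-v_\lambda$. This is clear unless $q$ is a root of unity. In that case the negative part of the divided power algebra is generated by the $F_i$ and $F_i^{(\ell_i)}$, and $F_i^{(\ell_i)}v_\lambda=0$.

For $k\neq i$ we have $\ell_i>-a_{ik}$. The higher Serre relations [16, 7.1.7] therefore express $F_i^{(\ell_i)}F_k$ through the elements $F_i^{(s)}F_kF_i^{(\ell_i-s)}$ with $0\leq s\leq-a_{ik}$. For $s>0$ these are multiples of monomials in $F_i,F_k$. By induction on the length of monomials, $F_i^{(\ell_i)}$ preserves $\mathcal U^-v_\lambda$, which is thus all of $V_\lambda$.

A vector killed by all the $E_i$ is orthogonal to $\sum F_iV_\lambda$ for the nondegenerate contravariant form, so it is a multiple of $v_\lambda$. Every nonzero $\mathcal U$-submodule of $V_\lambda$ contains such a vector. So does every nonzero $\mathcal U_J$-submodule of $V^J_\lambda$. Both modules are generated by $v_\lambda$. $\Box$

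We now construct calculi. Grade $\mathcal U$ by $X/Q$, giving $K_{2\mu}$ the degree $[\mu]$ and $E_i,\tilde F_i$ the degree zero. For a $G_q$-module $V$ and an ideal $\mathfrak a\subset C$ of finite codimension, let an element $u$ of degree $[\mu]$ act on $V\otimes C/\mathfrak a$ as $u\otimes[\mu]$. For a $P$-stable subspace $V'\subset V$ killed by $\mathcal N$, put
$$\mathcal R(V',\mathfrak a)=\{a\in O:\ \Phi(a)(V'\otimes C/\mathfrak a)=0\}.$$
The adjoint action preserves the $X/Q$-degree. So by Lemma 2.1 this is a $P$-stable right ideal of finite codimension containing $H$. By Lemma 2.2(i), its left ideal $\mathcal L$ is the annihilator of $V'\otimes C/\mathfrak a$ in $\mathcal U$. We need three instances.

**(a)** Let $\lambda$ be restricted and $\zeta\in Z$. Put $V_{\lambda,\zeta}=V_\lambda\otimes C/\mathfrak m_\zeta$ and $\mathcal R_{\lambda,\zeta}=\mathcal R(V^J_\lambda,\mathfrak m_\zeta)$. By Lemma 4.1 and Burnside's theorem,
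$$O/\mathcal R_{\lambda,\zeta}\cong\mathrm{Hom}(V_\lambda^J,V_\lambda),$$
and this is a simple bimodule. The $K_{2\mu}$ act on $v_\lambda$ by $\zeta(\mu)q^{2(\lambda,\mu)}$, and this character determines $(\lambda,\zeta)$. So these bimodules are pairwise non-isomorphic.

We have $\mathcal R_{0,1}=\ker\varepsilon$. For $(\lambda,\zeta)\neq(0,1)$, the ideal $\mathcal R_{\lambda,\zeta}\cap\ker\varepsilon$ therefore defines an irreducible calculus $\Gamma_{\lambda,\zeta}$ of dimension $\dim V_\lambda\dim V_\lambda^J$. A calculus that has several distinct $\Gamma_{\lambda,\zeta}$ as quotients also has their direct sum as a quotient.

**(b)** A line $\partial$ in the Lie algebra of $Z$ is the same as an ideal $\mathfrak a$ of codimension two with $\mathfrak m_1^2\subset\mathfrak a\subset\mathfrak m_1$. Then $\mathcal R(V_0,\mathfrak a)$ defines a one-dimensional calculus $\Gamma_\partial$.

**(c)** Let $q$ be a root of unity and $i\notin J$. The weight $\lambda^i=\ell_i\omega_i-\alpha_i$ is restricted, by admissibility. Take the Weyl module generated by a highest weight vector $v$ of weight $\ell_i\omega_i$. Since $E_iF_iv=[\ell_i]_{q_i}v=0$, the nonzero vector $F_iv$ generates a highest weight submodule. Divide the Weyl module by the radical of this submodule. In the quotient, Lemma 4.1 gives
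$$Y_i:=\mathcal Uv=\mathbb Cv\oplus V_{\lambda^i}.$$
Twist by $\zeta\in Z$, $\zeta(\mu)=q^{-2\ell_i(\omega_i,\mu)}$, so that the $K_{2\mu}$ fix $v$. Then $\mathcal U$ acts on $Y_i/V_{\lambda^i}$ by $\varepsilon$. Hence $\mathcal R(\mathbb Cv,\mathfrak m_\zeta)$ lies in $\ker\varepsilon$ and defines an irreducible calculus $\Gamma_i$ of dimension $\dim V_{\lambda^i}$.

**Lemma 4.2.** In the situation of Proposition 3.1, every graded composition factor $Y$ of the left module $M_0$ is the top level of some $V_{\lambda,\zeta}$ with $\lambda$ restricted. For this pair, $\mathcal R\subset\mathcal R_{\lambda,\zeta}$.

*Proof.* The module $Y$ is generated by a homogeneous vector which is killed by the $E_j$ and on which the $K_{2\mu}$ act by a character $t$ of $X$. Let $V(t)$ be the graded simple quotient of the Verma module of $\mathcal U$ with highest character $t$. Its top level is graded simple over $\mathcal U_J$, since a proper graded submodule there generates a proper submodule of $V(t)$. So the top level is $Y$.

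The space $\mathcal LY$ is a graded $\mathcal U$-submodule of $V(t)$. Since $\mathcal N\subset\mathcal L$ and $\mathcal NY=0$, its top level is $(\mathcal L\cap\mathcal U_J)Y=0$. Hence $\mathcal LY=0$.

For large $n$ the weight $-n\alpha_i$ does not occur in $M$, so $\tilde F_i^n\in\mathcal L$. Modulo $U_{\mathsf v}E_i$, the element $E_i^{(n)}\tilde F_i^n$ is a unit times $\prod_{k=0}^{n-1}(K_i^2-\mathsf v^{2d_ik})$. By Proposition 3.1(iii), the specialization of this product kills the highest vector of $V(t)$. Therefore $t(\alpha_i)=q_i^{2\lambda_i}$ for some integer $0\leq\lambda_i<\ell_i$.

It follows that $t(\mu)=\zeta(\mu)q^{2(\lambda,\mu)}$ with $\zeta\in Z$. By Lemma 4.1, $V(t)=V_{\lambda,\zeta}$. The equality $\mathcal LY=0$ now says that $\mathcal R\subset\mathcal R_{\lambda,\zeta}$. $\Box$

**Theorem 4.3.** For admissible $q$, the irreducible calculi on $P_q$ are exactly the following, and they are pairwise distinct:

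- the $\Gamma_{\lambda,\zeta}$, with $\lambda$ restricted, $\zeta\in Z$ and $(\lambda,\zeta)\neq(0,1)$;
- the $\Gamma_\partial$, with $\partial$ a line in the Lie algebra of $Z$;
- if $q$ is a root of unity, the $\Gamma_i$ with $i\notin J$.

*Proof.* The calculi listed are irreducible, and their modules $M$ are pairwise non-isomorphic. We show that every nonzero calculus has one of them as a quotient.

By Lemma 4.2 we may assume that all composition factors of $M_0$ are trivial. Then the $K_{2\mu}$ are unipotent in $M_0$, and so is conjugation by them. By (1.1) and (2.2), $E_j=\tilde F_j=0$ in $M_0$ for all $j\in J$. Thus $M_0$ is a commutative local algebra of weight zero, generated by the $K_{2\mu}$. Let $\mathfrak m$ be its maximal ideal.

Suppose first that all the $\tilde F_i$ lie in $\mathcal L$. Then $M=M_0$, and (2.1) gives $K_i^2=1$ for all $i$. So $M$ is a local quotient of $C$, supported at $\mathfrak m_1$ and of dimension at least two. Some $\Gamma_\partial$ is then a quotient of the calculus.

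Otherwise $\tilde F_i\notin\mathcal L$ for some $i\notin J$. The weight space $\tilde F_iM_0$ is nonzero. By Nakayama's lemma it survives in $\bar M=M/M\mathfrak m$. The module $\bar M$ is generated by a highest weight vector $\bar v$ of trivial character, and $\tilde F_i\bar v\neq0$.

By (2.1), $E_i\tilde F_i^n\bar v$ is a unit times $[n]_{q_i}[n-1]_{q_i}\tilde F_i^{n-1}\bar v$. Since $\bar M$ is finite dimensional, $q$ is a root of unity.

The Verma module of trivial character has a largest graded submodule in which the weight $-\alpha_i$ does not occur. The quotient by it is $Y_i$, because every nonzero graded submodule of $Y_i$ contains $F_iv$. Hence $\bar M$ maps onto $Y_i$, with $\bar v\mapsto v$, and $\Gamma_i$ is a quotient of the calculus. $\Box$

**Note 4.4.** Each $\Gamma_{\lambda,\zeta}$ is inner: $da=\theta a-a\theta$, where the bi-invariant form $\theta$ corresponds to the class of $1$ in $O/\mathcal R_{\lambda,\zeta}$. The calculi $\Gamma_i$ have no nonzero bi-invariant form, since $0$ is not one of their weights.

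## 5. All calculi when $q$ is not a root of unity

In this section $q$ is not a root of unity, so every dominant weight is restricted.

**Theorem 5.1.** The calculi on $P_q$ correspond bijectively to the families $(\mathfrak a_\lambda)_{\lambda\in\Lambda^+}$ of ideals of finite codimension in $C$ such that $\mathfrak a_\lambda=C$ for almost all $\lambda$ and $\mathfrak a_0\subset\mathfrak m_1$. The correspondence and the dimension are given by
$$\mathcal R=\bigcap_\lambda\mathcal R(V_\lambda^J,\mathfrak a_\lambda),\qquad \dim\Gamma=\sum_\lambda\dim V_\lambda\,\dim V_\lambda^J\,\dim(C/\mathfrak a_\lambda)-1 .$$
If $G$ is semisimple, the calculi are exactly the direct sums of finitely many distinct $\Gamma_{\lambda,\zeta}$.

*Proof.* Let $\mathcal U'$ be generated by the $E_i$, $\tilde F_i$ and $K_i^{\pm2}$. The usual algebra generated by the $E_i,F_i,K_i^{\pm1}$ is free of finite rank over $\mathcal U'$. Its finite dimensional modules are direct sums of sign twists of the $V_\lambda$ [15, Chapters 5 and 6], and the signs disappear on restriction to $\mathcal U'$. A finite dimensional $\mathcal U'$-module embeds in its induced module, so it is a direct sum of the simple $\mathcal U'$-modules $V_\lambda$.

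For any finite family of ideals $\mathfrak b_\lambda$ of finite codimension, the map
$$\mathcal U\longrightarrow\mathcal B=\bigoplus_\lambda\mathrm{End}(V_\lambda)\otimes C/\mathfrak b_\lambda\tag{5.1}$$
is onto. Indeed $\mathcal U'$ maps onto $\bigoplus\mathrm{End}(V_\lambda)\otimes1$, and the $K_{2\mu}$ then supply the elements $[\mu]$. Taking $\mathfrak b_\lambda=\mathfrak a_\lambda$, we see that the ideal in the statement has
$$M\cong\bigoplus_\lambda\mathrm{Hom}(V_\lambda^J,V_\lambda)\otimes C/\mathfrak a_\lambda .\tag{5.2}$$
This gives the dimension and shows that $\mathcal R$ determines the family. It also shows that $\mathcal R\subset\ker\varepsilon$ exactly when $\mathfrak a_0\subset\mathfrak m_1$.

Now take any calculus, and write $M=\bigoplus V_\lambda\otimes N_\lambda$ as a $\mathcal U'$-module. Let $k_\mu$ be the operator that acts as $K_{2\mu}$ on each $V_\lambda$ and trivially on $N_\lambda$. Then $K_{2\mu}k_\mu^{-1}$ commutes with $\mathcal U'$, so it acts on the $N_\lambda$. It is multiplicative in $\mu$ and trivial for $\mu\in Q$. Hence each $N_\lambda$ is a $C$-module. The algebra $\mathcal U$ acts on $M$ through (5.1), with $\mathfrak b_\lambda$ the annihilator of $N_\lambda$.

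Consequently $\mathcal L$ is the preimage of a left ideal of $\mathcal B$, and this ideal contains the image of $\mathcal N$. The common kernel of $\mathcal N$ on $V_\lambda$ is exactly $V^J_\lambda$, because any nonzero weight vector can be raised to $v_\lambda$. So $M$ is a direct sum of quotients of the spaces $\mathrm{Hom}(V^J_\lambda,V_\lambda)\otimes C/\mathfrak b_\lambda$.

Each kernel is stable under $\mathrm{End}(V_\lambda)\otimes C$ on the left. By Proposition 3.1(ii) it is stable under $\mathcal U_J$ on the right. Since the $[\mu]$ are invertible, Lemma 4.1 shows that it is stable under $\mathrm{End}(V_\lambda^J)$ on the right. It therefore equals $\mathrm{Hom}(V^J_\lambda,V_\lambda)\otimes\mathfrak a_\lambda/\mathfrak b_\lambda$ for an ideal $\mathfrak a_\lambda$, and $\mathcal R$ has the stated form.

If $G$ is semisimple, $Z$ is finite and each ideal of $C$ is an intersection of maximal ideals. This gives the last claim. $\Box$

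**Note 5.2.** For semisimple $G$ and $J=I$ we recover the classification of [6, 7]. In rank one with $J=\emptyset$ the irreducible calculi have dimension $\lambda_1+1$; compare [9].

## 6. Differential calculi on $ISO_{\mathbf q,r}(N)$, $ISp_{\mathbf q,r}(N)$ and $IGL_{\mathbf q,r}(N)$

**Definition.** A calculus is *rotational* if $-\alpha_j$ is one of its weights for every $j\in J$.

Equivalently, $\tilde F_j\neq0$ in $M_0$ for all $j\in J$, because the elements of $\mathcal U_J$ of weight $-\alpha_j$ lie in the ideal generated by $\tilde F_j$. Every calculus whose invariant forms have the classical weights is rotational.

**Lemma 6.1.** Let $S$ be a connected component of $J$.

(i) If $\Gamma$ has a quotient $\Gamma_{\lambda,\zeta}$ with $\lambda|_S\neq0$, then $\tilde F_j\neq0$ in $M_0$ for all $j\in S$.

(ii) Suppose that $S$ is not a single node $j$ with $\ell_j=2$. If $\Gamma$ has no such quotient, then $E_j=\tilde F_j=0$ and $K_j^2=1$ in $M_0$ for all $j\in S$.

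*Proof.* (i) The algebra $M_0$ acts on $V_\lambda^J$. Suppose that $\tilde F_j$ acts as zero for some $j\in S$. Then $K_j^2=1$ there by (2.1). By (1.1) and (2.2), $\tilde F_k$ acts as zero for each neighbour $k\in S$. So $K_k^2v_\lambda=v_\lambda$ for all $k\in S$. As $\lambda$ is restricted, this gives $\lambda|_S=0$.

(ii) By Lemma 4.2, the $K_k^2$ with $k\in S$ act trivially on all composition factors of $M_0$, so they are unipotent. By (1.1) and (2.2), $E_j=\tilde F_j=0$ for $j\in S$. Then (2.1) gives $K_j^2=1$. $\Box$

The classical group $P$, dilatation included, has dimension
$$\dim P=\tfrac12N(N+1)+1\ \ \text{(orthogonal case)},\qquad\dim P=\tfrac12N(N+3)+2\ \ \text{(symplectic case)}.$$

**Theorem 6.2.** If $r^2\neq1$ and $N\geq3$, every rotational calculus on $ISO_{\mathbf q,r}(N)$ has dimension greater than $\dim P$. The same holds on $ISp_{\mathbf q,r}(N)$ if $r^4\neq1$.

*Proof.* The conditions on $r$ say that $q$ is admissible. By Weyl group invariance of the weights,
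$$\dim\Gamma_{\lambda,\zeta}\geq|W\lambda|\,|W_J\lambda|.\tag{6.1}$$

Assume first that Lemma 6.1(ii) applies to all components of $J$. Then each component has a quotient $\Gamma_{\lambda,\zeta}$ with $\lambda$ nonzero on it. A nonzero Weyl orbit has at least $2m$ elements in types $B_m$, $C_m$ and $D_m$ $(m\geq4)$, and at least $4$ in type $D_3$. Put $n=\lfloor N/2\rfloor$.

- In types $B$ and $C$, $\dim\Gamma\geq4n(n+1)>2n^2+3n+2=\dim P$.
- In type $D$ with $n\geq4$, $\dim\Gamma\geq4n(n+1)>2n^2+n+1=\dim P$.
- For $ISO(6)$, $\dim\Gamma\geq8\cdot4>22$.
- For $ISO(4)$ there are two components. We get either two quotients of dimension at least $8$, or one of dimension at least $16$. So $\dim\Gamma\geq16>11$.

Two cases remain.

*The case $ISp(2)$ with $r^4=-1$.* Here $\ell_1=4$ and $\ell_2=2$. Suppose that $\dim\Gamma\leq7$. If $\lambda_2\neq0$, then $\dim\Gamma_{\lambda,\zeta}\geq8$ by (6.1). For $\lambda=2\omega_1$ or $3\omega_1$, the orbits of $\lambda$ and $\lambda-\alpha_1$ give $\dim V_\lambda\geq8$. So only $\lambda=0$ and $\lambda=\omega_1$ occur in Lemma 4.2.

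The eigenvalues of $K_1^2$ on $M_0$ are therefore among $1,q^2$, and conjugation by $K_1^2$ has eigenvalues among $1,q^{\pm2}$. But it multiplies $\tilde F_2$ by $q^4=-1$. Hence $\tilde F_2=0$ and $\Gamma$ is not rotational.

*The case $ISO(4)$ with $r^2=-1$.* Here $J=\{2,3\}$, both nodes are adjacent to node $1$, and all $\ell_i=2$. Suppose that $\Gamma$ is rotational and $\dim\Gamma\leq11$. The calculus $\Gamma_{\lambda,\zeta}$ has dimension $6$ for $\lambda=\omega_1$ and $8$ for $\lambda=\omega_2,\omega_3$. For the other nonzero restricted weights its dimension is at least $12$.

So $\Gamma$ has at most one quotient $\Gamma_{\lambda,\zeta}$ with $\lambda\neq0$. It has one, since otherwise $K_1^2$ would be unipotent in $M_0$ and $\tilde F_2$ would vanish. By symmetry we may take $\lambda=\omega_1$ or $\omega_3$.

The kernel of ${}_{\rm inv}\Gamma\to{}_{\rm inv}\Gamma_{\lambda,\zeta}$ contains the weights $\pm\alpha_2$, and also $\pm\alpha_3$ if $\lambda=\omega_1$. Together with $\Gamma_{\lambda,\zeta}$ this accounts for ten dimensions. The kernel has at most one more weight, which must be $W_J$-invariant.

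In particular $-\alpha_1-\alpha_2$ and $-2\alpha_1-\alpha_2$ are not weights of the kernel. The elements $\tilde F_1\tilde F_2$ and $\tilde F_1\tilde F_2\tilde F_1$ kill $V^J_\lambda$: the first because $\lambda_2=0$, the second because its weight is not a weight of $\Gamma_{\lambda,\zeta}$. Both therefore lie in $\mathcal L$.

If $E_1w=0$ and $K_1w=\mathsf v^kw$, then
$$E_1F_1F_2w=[k+1]F_2w,\qquad E_1^{(2)}F_1F_2F_1w=\frac{[k]([k-1]+[k+1])}{[2]}F_2w=[k]^2F_2w .$$
Since $\mathcal N_1\subset\mathcal L$, Proposition 3.1(iii) gives
$$\tilde F_2\,(q^2K_1^2-1)\in\mathcal L,\qquad\tilde F_2\,(K_1^2-1)^2\in\mathcal L .$$
The two polynomials in $K_1^2$ are coprime. Hence $\tilde F_2\in\mathcal L$, a contradiction. $\Box$

**Theorem 6.3.** Let $r$ not be a root of unity. A calculus on $ISO_{\mathbf q,r}(N)$ or $ISp_{\mathbf q,r}(N)$ is rotational if and only if $\ker d=\mathbb C1$. The least dimension of such a calculus is
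$$\begin{array}{ll}
\min\left\{\tfrac12N(N+1)(N+2),\ 2^{\,2\lfloor(N-1)/2\rfloor+1}\right\}&\text{for } ISO_{\mathbf q,r}(N),\ N\neq4,\\[1mm]
16&\text{for } ISO_{\mathbf q,r}(4),\\[1mm]
\tfrac12N^2(N+3)&\text{for } ISp_{\mathbf q,r}(N).
\end{array}$$

*Proof.* By bicovariance, $\ker d$ is a subcoalgebra. A subcoalgebra lies in $\ker d$ exactly when $\Phi(a)\equiv\varepsilon(a)$ modulo $\mathcal L$ for all its elements $a$.

Let $\Gamma$ be rotational, and let $Y$ be a simple $A$-comodule with coefficients in $\ker d$. Let $a$ be the diagonal coefficient of a lowest weight vector, of weight $\mu$. By (2.3), $\Phi(a)\equiv K_{2\mu}$ modulo $\mathcal N$, so $K_{2\mu}=1$ in $M_0$. Since $\tilde F_j\neq0$, we get $(\mu,\alpha_j)=0$ for $j\in J$, that is, $\mu=k\omega_1$.

By Lemma 6.1, $\Gamma$ has a quotient $\Gamma_{\lambda,\zeta}$ with $\lambda\neq0$, and so $\zeta(\mu)q^{2k(\omega_1,\lambda)}=1$. Here $\zeta$ has finite order and $(\omega_1,\lambda)>0$. Hence $k=0$ and $Y$ is trivial. All weights of the comodule $\ker d$ are thus zero, and $\ker d=\mathbb C1$.

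If $\Gamma$ is not rotational, the conclusion of Lemma 6.1(ii) holds for some component $S$. Take the simple comodule whose highest weight is the highest root of $S$. Its weights lie in $Q_S$, so (2.3) gives $\Phi(a)\equiv\varepsilon(a)$ for all its coefficients. Hence $\ker d\neq\mathbb C1$.

For $ISO(4)$ the bound $16$ was found above, and $\Gamma_{\omega_2,1}\oplus\Gamma_{\omega_3,1}$ attains it. In the other cases $J$ is connected. By Lemma 6.1 we must minimize $\dim V_\lambda\dim V^J_\lambda$ over the weights with $\lambda|_J\neq0$. By Weyl's dimension formula the minimum is attained at a fundamental weight $\omega_k$ with $k\in J$.

In the orthogonal case the exterior powers give $\binom{N+2}{k}\binom{N}{k-1}$, which is smallest for $k=2$. The spinors give $2^{\lfloor(N+1)/2\rfloor}\,2^{\lfloor(N-1)/2\rfloor}$. For $N=3$ only the spinor occurs, and it gives the stated value $8$.

In the symplectic case $\dim V_{\omega_k}=\binom{N+2}{k}-\binom{N+2}{k-2}$, which for $k\in J$ is smallest at $k=2$. Also $\dim V^J_{\omega_k}\geq N$, with equality at $k=2$. $\Box$

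**Note 6.4.** By Lemma 6.1(i), rotational calculi exist for every $r$ allowed in Theorem 6.2. What fails when one leaves the minimal deformations of [1] is only the classical dimension.

**Note 6.5.** Let $N\geq2$ and let $r$ not be a root of unity. By Lemma 6.1, a rotational calculus on $IGL_{\mathbf q,r}(N)$ has dimension at least $N(N+1)$. Equality holds exactly for the family $\Gamma_{\lambda,\zeta}$, $\zeta\in\mathbb C^*$, with $\dim V_\lambda=N+1$ and $\dim V^J_\lambda=N$. The calculi of [1, Section 3.5] belong to this family.

### Table of $ISO_{\mathbf q,r}(N)$, $r$ not a root of unity

Here $\zeta=1$ for odd $N$ and $\zeta=\pm1$ for even $N$. The second row contains the calculus of [1, Section 5.1].

| $V_\lambda$ | $\dim\Gamma_{\lambda,\zeta}$ | rotational |
|---|---|---|
| trivial, $\zeta=-1$ | $1$ | no |
| vector | $N+2$ | no |
| traceless symmetric square | $(N+1)(N+4)/2$ | no |
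| adjoint | $N(N+1)(N+2)/2$ | yes |
| (half-)spinor | $2^{2\lfloor(N-1)/2\rfloor+1}$ | yes, if $N\neq4$ |

| $N$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|
| $\dim P$ | 7 | 11 | 16 | 22 | 29 | 37 | 46 | 56 | 67 |
| least rotational dimension | 8 | 16 | 32 | 32 | 128 | 128 | 495 | 512 | 858 |

## Appendix. Generators of the ideal $H$

**Lemma.** Let $V$ be a Weyl module with highest weight vector $v$ of weight $\varpi\in X$, and let $J=\{j:(\varpi,\alpha_j)=0\}$. Then $H$ is generated by the $c_{\xi,v}$ with $\xi(v)=0$.

For the vector representation these are the entries $T^a{}_\circ,T^\bullet{}_\circ$ that are set to zero in [1]; the $T^\bullet{}_b$ also lie in $H$. The linear case follows by applying the antipode to the statement for the dual representation.

*Proof.* These elements generate a bi-ideal $H'\subset H$. Call a subspace of a $G_q$-module *closed* if it is an $O/H'$-subcomodule. The line $\mathbb Cv^{\otimes n}$ is closed. Its generator $v_n=v^{\otimes n}$ generates the Weyl module $V(n\varpi)\subset V^{\otimes n}$ [16, Chapter 27].

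Let $Y'$ be a $P$-stable subspace of a $G_q$-module $Y$ with weights in $X$. Let $Y''\subset V(n\varpi)\otimes Y$ be the submodule generated by $v_n\otimes Y'$. We claim that for large $n$,
$$Y''\cap(v_n\otimes Y)=v_n\otimes Y' .$$
The top $n$ levels of $V(n\varpi)$ agree with those of the module $\mathrm{Ind}(\mathbb Cv_n)$ induced from $P$. So for large $n$ the intersection can be computed in $\mathrm{Ind}(\mathbb Cv_n)\otimes Y\cong\mathrm{Ind}(v_n\otimes Y)$. There the claim follows from the PBW theorem.

Thus $v_n\otimes Y'$ is an intersection of closed subspaces and is closed. This means that $c\,c_{\eta,y}\in H'$ for $y\in Y'$ and $\eta\perp Y'$, where $c$ is the diagonal coefficient of $v_n$. The antipode axiom gives $\kappa(c)c\equiv1$ modulo $H'$, so $c_{\eta,y}\in H'$. Every element of $H$ is such a coefficient, with $Y'=\dot U_Py$. $\Box$
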